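\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{openprob}[thm]{Open problem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Wp}{W^{1,p}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Newtonian spaces, Sobolev gradients and capacity densities
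on measurable sets in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}.
We determine all measurable sets $E\subset\R^n$ on which every Newtonian
function is pieced together from global Sobolev functions, $1\le p<\infty$,
and show that this property alone forces the Newtonian and Sobolev norms
to agree. For $p>1$ these are exactly the sets whose intrinsic capacity
density is one a.e. On every Borel set, with any Radon measure, we identify
the Newtonian functions with the weakly quasicontinuous members of a Sobolev
space defined by integration by parts. Both results extend a theorem of
Bj\"orn, Bj\"orn and Latvala beyond quasiopen sets. As a consequence, the
capacity density of a Borel set exists and equals one of $n+1$ fixed numbers
at almost every point of the set.}

\section{Introduction}

We compare Newtonian and Sobolev functions on general subsets of $\R^n$.
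Every measurable set $E$ is a metric measure space, and so carries a
Newtonian space $\Np(E)$, in which the minimal $p$-weak upper gradient $g_u$
replaces $|\nabla u|$. For open sets Shanmugalingam~\cite{Sh} showed that
this is the usual Sobolev space. Kilpel\"ainen--Mal\'y~\cite{KM} defined
Sobolev functions on a quasiopen set $U$ by piecing together global ones.
For $1<p<\infty$, Bj\"orn--Bj\"orn--Latvala~\cite[Theorems~1.1 and~7.9]{BBL}
proved that $\Np(U)$ consists of those functions in the
Kilpel\"ainen--Mal\'y space which are quasicontinuous, or equivalently
absolutely continuous on $p$-almost every curve, and that the norms agree.

Our first aim is to find all sets which admit such a description. Since $E$
need not have quasiopen subsets of positive measure, we allow measurable
pieces. Thus $u$ is \emph{piecewise Sobolev} on $E$ if almost all of $E$ is
covered by measurable sets $A_1,A_2,\ldots\subset E$ such that $u=u_i$ a.e.\
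in $A_i$ for some $u_i\in\Wp(\R^n)$. Setting $\nabla u=\nabla u_i$ in $A_i$
defines its gradient a.e.

The answer can be given in terms of two quantities. The first is the seminorm
$\|\xi\|_x=g_{\ell_\xi}(x)$, where $\ell_\xi(y)=\xi\cdot y$ and the upper
gradient is taken in $E$, see Section~\ref{sect-linear}. The second is the
\emph{capacity density}
\[
 \Theta_E(x,r)=\frac{\capp_p^E(B(x,r),B(x,2r))}{\capp_p^{\R^n}(B(x,r),B(x,2r))},
\]
whose numerator is the variational capacity computed within $E$.
We also need constants $0=\theta_0<\theta_1<\dots<\theta_n=1$, which depend
only on $n$ and $p$ and are defined in~\eqref{eq-theta}.

\begin{thm}\label{thm-main}
Let $E\subset\R^n$ be measurable and $1\le p<\infty$. The following
are equivalent\/\textup{:}
\begin{enumerate}
\item Every $u\in\Np(E)$ is piecewise Sobolev.
\item An everywhere defined function $u$ belongs to $\Np(E)$ if and only if
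it is piecewise Sobolev, $u,|\nabla u|\in L^p(E)$ and $u$ is absolutely
continuous on $p$-almost every curve in $E$. In this case $g_u=|\nabla u|$
a.e., so that
\[
 \|u\|_{\Np(E)}^p=\int_E(|u|^p+|\nabla u|^p)\,dx.
\]
\item $\|\cdot\|_x$ is a norm for a.e.\ $x\in E$.
\end{enumerate}
If $p>1$, then they are also equivalent to each of the following\/\textup{:}
\begin{enumerate}
\setcounter{enumi}{3}
\item $\lim_{r\to0}\Theta_E(x,r)=1$ for a.e.\ $x\in E$.
\item $\limsup_{r\to0}\Theta_E(x,r)>\theta_{n-1}$ for a.e.\ $x\in E$.
\end{enumerate}
\end{thm}

The threshold in (e) is optimal, by Example~\ref{ex-product}.
The identity $g_u=|\nabla u|$ for restrictions of global Sobolev functions
was obtained on $p$-path almost open sets by Bj\"orn--Bj\"orn~\cite{BBnonopen}.
By Bj\"orn--Bj\"orn--Lahti~\cite{BBLahti}, the measurable sets of this kind
are the unions of a quasiopen set and a null set. For Lipschitz functions on
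closed doubling sets with a Poincar\'e inequality, the identity follows from
Cheeger~\cite{Ch}. Example~\ref{ex-cheese} gives a compact set of positive
measure which satisfies (a)--(c), although all its quasiopen subsets are null.

On the remaining sets, Newtonian functions are differentiable only in some
directions. Our second aim is to identify $\Np(E)$ also then. In
Section~\ref{sect-Borel} we define $\Wp(E)$ through integration by parts
against vector fields with compact support in $E$. These fields span
subspaces $T_E(x)\subset\R^n$, in which the gradient $\nabla_Eu$ takes its
values.

\begin{thm}\label{thm-Borel}
Let $E\subset\R^n$ be a Borel set, equipped with the restriction of any Radon
measure $\mu$ on $\R^n$, and let $1\le p<\infty$. An everywhere defined
function $u$ belongs to $\Np(E)$ if and only if $u\in\Wp(E)$ and $u$ is
weakly quasicontinuous. In this case $g_u=|\nabla_Eu|$ a.e.\ and
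$\|u\|_{\Np(E)}=\|u\|_{\Wp(E)}$.

Moreover, every function in $\Wp(E)$ has such a representative, and the
functions which are smooth in some open neighbourhood of $E$ are dense in
both spaces.
\end{thm}

The theorem remains true for sets which are Borel up to capacity zero. On
quasiopen sets, with Lebesgue measure and $p>1$, it reduces to Theorem~1.1
in~\cite{BBL}, see Remark~\ref{rmk-quasiopen}. Unlike Theorem~\ref{thm-main},
it fails for general measurable sets, by Example~\ref{ex-nonBorel}.
It has the following consequence, which resembles Lebesgue's density theorem.

\begin{cor}\label{cor-density}
Let $E\subset\R^n$ be a Borel set, with Lebesgue measure, and let
$1<p<\infty$. Then $\lim_{r\to0}\Theta_E(x,r)=\theta_{\dim T_E(x)}$ for
a.e.\ $x\in E$.
\end{cor}

For closed $E$, our space $\Wp(E)$ is that of
Bouchitt\'e--Buttazzo--Seppecher~\cite{BBS}, and Theorem~\ref{thm-Borel} is
essentially known. See Lu\v ci\'c--Pasqualetto--Rajala~\cite{LPR} and
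Gelli--Lu\v ci\'c~\cite{GL} for the Euclidean theory, and
Ambrosio--Gigli--Savar\'e~\cite{AGS}, Eriksson-Bique~\cite{EB} and
Ambrosio--Ikonen--Lu\v ci\'c--Pasqualetto~\cite{AILP} for complete metric
spaces. Eriksson-Bique--Poggi-Corradini~\cite{EBPC} proved quasicontinuity
on locally complete spaces. The difficulty for general sets is that a limit
of curves in $E$ can leave $E$.

We overcome it in two independent ways. In Section~\ref{sect-conn} we
construct curves in $E$ by repeatedly filling gaps whose endpoints stay in one
compact subset of $E$. Gap filling was used for Poincar\'e inequalities by
Bate--Li~\cite{BL} and Eriksson-Bique~\cite{EBPI}. To start the process we
use Rainwater's lemma as in Alberti--Marchese~\cite{AM}, and a compactness
argument due to Allard~\cite{All}, see also De Philippis--Rindler~\cite{DR}.
This leads to Theorem~\ref{thm-main} in Section~\ref{sect-cap}.
In Section~\ref{sect-Borel} we instead pass from compact subsets to open
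neighbourhoods of $E$ by means of Martin's Borel determinacy
theorem~\cite{Mar}. Games are a familiar source of compact sets in
descriptive set theory, see e.g.\ Debs--Saint Raymond~\cite{DSR}.

\section{Notation and preliminaries}

\emph{Throughout, $1\le p<\infty$, $1/p+1/q=1$ and $E\subset\R^n$ is
measurable. Until Section~\ref{sect-Borel}, the measure $\mu$ is the Lebesgue
measure $\Ln$, and we write $|A|=\Ln(A)$.}

\medskip

Curves in $E$ are nonconstant, compact and rectifiable, and are parameterized
by arc length unless we say otherwise. A property holds for
\emph{$p$-almost every curve} in $E$ if there is a Borel function
$0\le\rho\in L^p(E)$ such that it holds whenever $\int_\ga\rho\,ds<\infty$.

\begin{deff}
A Borel function $g\ge0$ on $E$ is an \emph{upper gradient} of
$u:E\to[-\infty,\infty]$ if $|u(a)-u(b)|\le\int_\ga g\,ds$ for every curve
$\ga$ in $E$ from $a$ to $b$. The left-hand side is read as $\infty$ if
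$u(a)$ or $u(b)$ is infinite. A measurable $g\ge0$ satisfying this for
$p$-almost every curve is a \emph{$p$-weak upper gradient}. The space
$\Np(E)$ consists of all $u\in L^p(E)$ with an upper gradient in $L^p(E)$.
\end{deff}

A function with a $p$-weak upper gradient in $L^p_{\rm loc}(E)$ has an a.e.\
smallest one, denoted $g_u$, and
$\|u\|^p_{\Np(E)}=\int_E(|u|^p+g_u^p)\,d\mu$. We use the following facts from
Chapters~1 and~2 in Bj\"orn--Bj\"orn~\cite{BB}. They do not require balls to
have positive measure.
\begin{itemize}
\item $p$-almost every curve spends zero time in a given null set.
\item If $h_j\to0$ in $L^p(E)$, then along a subsequence
$\int_\ga|h_j|\,ds\to0$ for $p$-almost every $\ga$ (Fuglede's lemma).
\item Newtonian functions are absolutely continuous on $p$-almost every curve.
If $u$ has this property, then $0\le g\in L^p_{\rm loc}(E)$ is a $p$-weak upper
gradient of $u$ exactly when $|(u\circ\ga)'|\le g\circ\ga$ a.e.\ for
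$p$-almost every $\ga$.
\item Newtonian functions which agree a.e.\ have distance zero, and the
corresponding quotient of $\Np(E)$ is a Banach space.
\item If $u_j\to u$ and $g_j\to g$ in $L^p(E)$, where $g_j$ is a $p$-weak
upper gradient of $u_j$, then $g$ is a $p$-weak upper gradient of some
a.e.-representative of $u$.
\end{itemize}

\begin{deff}
For $A\subset E$, let $C_p^E(A)=\inf\|u\|^p_{\Np(E)}$, taken over all
$u\in\Np(E)$ with $u\ge1$ on $A$. Let
$\capp_p^E(B(x,r),B(x,2r))=\inf\int_Eg_u^p\,d\mu$, taken over all
$u\in\Np(E)$ with $u=1$ in $E\cap B(x,r)$ and $u=0$ in $E\setminus B(x,2r)$.

A function $u$ on $E$ is \emph{weakly quasicontinuous} if there are sets $A$
with $C_p^E(A)$ arbitrarily small such that $u|_{E\setminus A}$ is finite
and continuous.
\end{deff}

A convergent sequence in $\Np(E)$ has a subsequence which converges uniformly
outside sets of arbitrarily small capacity~\cite[Corollary~1.72]{BB}.

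Given a family of locally integrable vector fields, choose a sequence
$b_1,b_2,\ldots$ in it which is dense in the $L^1_{\rm loc}$ topology.
We call $T(x)=\operatorname{span}\{b_i(x):i\ge1\}$ the \emph{span} of the
family. It depends measurably on $x$, and each member $b$ of the family
satisfies $b(x)\in T(x)$ a.e. The orthogonal projection onto a subspace $T$
is denoted $P_T$.

\section{Upper gradients of linear functions}
\label{sect-linear}

For a.e.\ $x\in E$, the map $\Q^n\ni\xi\mapsto g_{\ell_\xi}(x)$ is
subadditive, absolutely homogeneous over $\Q$ and bounded by $|\xi|$. It thus
extends to a seminorm $\|\cdot\|_x\le|\cdot|$ on $\R^n$. We choose these
seminorms to be Borel in $x$, and let them vanish on the exceptional null set.
For $p$-almost every curve $\ga$ in $E$, in any Lipschitz parameterization,
\begin{equation}\label{eq-dir}
 |\xi\cdot\ga'(t)|\le\|\xi\|_{\ga(t)}|\ga'(t)|
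 \quad\text{for a.e.\ $t$ and all }\xi\in\R^n.
\end{equation}
We put
\[
 E_0=\{x\in E:\|\cdot\|_x\text{ is a norm}\}.
\]

\begin{lem}\label{lem-chain}
Let $u$ be piecewise Sobolev and absolutely continuous on $p$-almost every
curve in $E$. Then $x\mapsto\|\nabla u(x)\|_x$ is a $p$-weak upper gradient
of $u$, and it is a.e.\ majorized by every $p$-weak upper gradient
$g\in L^p_{\rm loc}(E)$ of $u$.
\end{lem}

\begin{proof}
Suitable representatives of the functions $u_i\in\Wp(\R^n)$ satisfy the chain
rule on $p$-almost every curve. After discarding null sets, the pieces $A_i$
are Borel and $u=u_i$ on $A_i$. Then $(u\circ\ga)'=(u_i\circ\ga)'$ a.e.\ in
$\ga^{-1}(A_i)$, and so $(u\circ\ga)'=\nabla u(\ga)\cdot\ga'$ a.e.\ for
$p$-almost every $\ga$. The first claim now follows from~\eqref{eq-dir}.
The same identity shows that $\min\{|\xi|,g+|\xi-\nabla u|\}$ is a $p$-weak
upper gradient of $\ell_\xi$. Hence $\|\xi\|_x\le g(x)+|\xi-\nabla u(x)|$
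for a.e.\ $x$ and all $\xi\in\Q^n$. Let $\xi\to\nabla u(x)$.
\end{proof}

\begin{prop}\label{prop-nec}
If every $u\in\Np(E)$ is piecewise Sobolev, then $|E\setminus E_0|=0$.
\end{prop}

\begin{proof}
Suppose that $A\subset E\setminus E_0$ is bounded and $|A|>0$. Extend
functions by zero outside $E$. The difference quotients of a piecewise Sobolev
function in the coordinate directions converge to its gradient in measure on
$A$, by the continuity of translations. For a fixed step they are continuous
linear maps from $\Np(E)$ into the space of measurable functions on $A$ with
convergence in measure. By the Banach--Steinhaus
theorem~\cite[Theorem~2.8]{RudFA}, so is $u\mapsto\nabla u$.

Let $\eps>0$. Choose finitely many disjoint compact sets $A_k\subset A$, of
total measure at least $\frac12|A|$, and unit vectors $\xi_k$ with
$\|\xi_k\|_x<\eps$ on $A_k$. Take $0\le\eta_k\le1$ in $C_0^\infty(\R^n)$, with
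disjoint supports, such that $\eta_k=1$ near $A_k$ and
$\sum_k\int_E\eta_k^p\|\xi_k\|_x^p\,dx\le2\eps^p|A|$. Let
\[
 u_j(x)=\frac1j\sum_k\eta_k(x)\sin(j\xi_k\cdot x).
\]
Lemma~\ref{lem-chain} gives $\limsup_j\|u_j\|_{\Np(E)}^p\le2\eps^p|A|$.
But $|\nabla u_j|=|{\cos(j\xi_k\cdot x)}|$ on $A_k$, so for large $j$ we have
$|\nabla u_j|\ge\frac12$ on a subset of $A$ of measure at least $\frac14|A|$.
As $\eps$ is arbitrary, this contradicts the continuity.
\end{proof}

\section{Curves in nondegenerate sets}
\label{sect-conn}

\emph{In this section $\rho:E\to[1,\infty]$ is a Borel function with
$\rho-1\in L^p(E)$.}

\medskip

We call $\int_\ga\rho\,ds$ the \emph{$\rho$-length} of $\ga$. Let
$d_\rho(a,b)$ be the infimum of the $\rho$-lengths of curves in $E$ from $a$
to $b$, with $d_\rho(a,a)=0$. The following result is the main step towards
Theorem~\ref{thm-main}. We do not assume that $d_\rho$ is measurable.

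\begin{thm}\label{thm-conn}
Almost all of $E_0$ is covered by countably many compact sets $S\subset E_0$,
on each of which $\rho$ is bounded and $d_\rho(a,b)\le C_S|a-b|$.
\end{thm}

\begin{cor}\label{cor-conn}
Every $u\in\Np(E)$ is piecewise Sobolev on $E_0$, and $\|\cdot\|_x=|\cdot|$
for a.e.\ $x\in E_0$.
\end{cor}

\begin{proof}
If $g\in L^p(E)$ is an upper gradient of $u$ and $\rho=1+g$, then $u$ is
Lipschitz on each $S$ of positive measure. This proves the first claim.

For the second, choose $\rho$ so that \eqref{eq-dir} holds for all curves of
finite $\rho$-length. Fix $S$, a unit vector $\xi$ and a point $y$ such that
$J=\{t:y+t\xi\in S\}$ has positive length. Put $\ga(t)=y+t\xi$ for $t\in J$.
On each bounded component $(t,t')$ of $\R\setminus J$, let $\ga$ traverse
with constant speed a curve in $E$ from $\ga(t)$ to $\ga(t')$ of
$\rho$-length at most $2C_S(t'-t)$. Then $\ga$ is a Lipschitz curve in $E$ of
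finite $\rho$-length, and $\ga'=\xi$ a.e.\ in $J$. By \eqref{eq-dir} and
Fubini's theorem, $\|\xi\|_x\ge1$ for a.e.\ $x\in S$. Finally, let $\xi$ run
through a countable dense set of unit vectors.
\end{proof}

The proof of Theorem~\ref{thm-conn} rests on two lemmas. The first is a form of
Allard's strong constancy lemma~\cite{All}, and we include its short proof.
Let $B_0=B(0,1)$.

\begin{lem}\label{lem-const}
For every $\eps>0$ there is $\delta>0$ with the following property.
If $F:B_0\to[-1,1]$ is measurable, has median $0$ and satisfies
\[
 \biggl|\int_{B_0}F\,\partial_j\psi\,dz\biggr|\le\delta\sup|\nabla\psi|
 \quad\text{for all }\psi\in C_0^\infty(B_0)\text{ and }j=1,\ldots,n,
\]
then $\int_{B_0}|F|\,dz\le\eps$.
\end{lem}

\begin{proof}
Consider a sequence of such functions $F$ with $\delta\to0$. Any $L^1$ limit
has zero distributional gradient and median $0$, and hence vanishes. It is
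thus enough to show that the functions $\zeta F$ are precompact in measure
for each $\zeta\in C_0^\infty(B_0)$.

By the Hahn--Banach and Riesz theorems, $\partial_jF=\Div A_j$ for vector
measures $A_j$ of mass at most $\delta$. After a mollification, which changes
$\zeta F$ by at most $\delta$ in $L^1$, we may assume that $F$ and $A_j$ are
smooth near $\spt\zeta$. If $\Phi$ is the fundamental solution of the
Laplacian, then
\[
 \zeta F=\sum_j\partial_j\Phi*\Div(\zeta A_j)
  +\sum_j\partial_j\Phi*(F\partial_j\zeta-A_j\cdot\nabla\zeta).
\]
The first sum tends to zero in measure, by the weak type $(1,1)$ estimate of
Calder\'on and Zygmund. The second is precompact in $L^1(B_0)$, since
$\nabla\Phi\in L^1_{\rm loc}(\R^n)$ and the other factors are bounded in
$L^1$ and supported in $B_0$.
\end{proof}

\begin{lem}\label{lem-osc}
Let $K\subset E$ be compact and $0<c<1$. Assume that $\|\xi\|_x>c\rho(x)$ for
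all $x\in K$ and all unit vectors $\xi$. Let $\U$ consist of all measurable
$u:K\to[0,1]$ such that
\begin{equation}\label{eq-U}
 |u(a)-u(b)|\le d_\rho(a,b)
\end{equation}
for all $a,b$ outside a null set depending on $u$. Let $K_m$ be the set of
$x\in K$ such that for all $u\in\U$ and $0<r\le1/m$ there is $t\in[0,1]$ with
\begin{equation}\label{eq-osc}
 |\{y\in K\cap B(x,r):|u(y)-t|\le mr\}|\ge(1-2^{-n-2})|B(x,r)|.
\end{equation}
Then the sets $K_1,K_2,\ldots$ are compact and cover almost all of $K$.
\end{lem}

\begin{proof}
The left-hand side of \eqref{eq-osc} is upper semicontinuous in
$(x,u,t)\in K\times L^1(K)\times[0,1]$. Hence $K_m$ is compact, and it is
enough to verify \eqref{eq-osc} for a sequence $u_1,u_2,\ldots$ which is dense
in $\U$. By Luzin's theorem, it suffices to do so at almost every point of a
compact set $S\subset K$ on which all $u_i$ are continuous and satisfy
\eqref{eq-U} everywhere. We shall find the required set inside $S$, and so we
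redefine $u_i$ to be zero outside $S$.

Let $Y=D\times[0,1]^{\mathbf N}$, where $D$ is a closed ball containing the
$1$-neighbourhood of $S$, with the metric
$|y_0-y_0'|+\sum_{i\ge1}2^{-i}|y_i-y_i'|$. The map
$H(x)=(x,u_1(x),u_2(x),\ldots)$ embeds $S$ as a compact subset of $Y$.
Let $\Gamma$ be the compact space of all
$\ga=(\ga_0,\ga_1,\ldots):[0,1]\to Y$ with $1$-Lipschitz components, and put
$I_\ga=\ga^{-1}(H(S))$. For a Borel probability measure $\pi$ on $\Gamma$,
define measures on $\R^n$, concentrated on $S$, by
\[
 \sigma_\pi(A)=\int_\Gamma\int_{I_\ga\cap\ga_0^{-1}(A)}dt\,d\pi
 \quad\text{and}\quad
 \bb_\pi(A)=\int_\Gamma\int_{I_\ga\cap\ga_0^{-1}(A)}\ga_0'\,dt\,d\pi.
\]
Let $b_\pi$ be the density of the absolutely continuous part of $\bb_\pi$,
and let $T$ be the span of all the $b_\pi$.

\medskip
\emph{Step 1. $T(x)=\R^n$ for a.e.\ $x\in S$.}
If not, there are a unit vector $\xi$ and a compact set $A\subset S$ with
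$|A|>0$ such that $|\xi\cdot e|\le\frac12c|e|$ for $e\in T(x)$ and $x\in A$.
Let $\Gamma_\xi$ be the compact set of all $\ga\in\Gamma$ with
$\xi\cdot\ga_0'\ge c$ a.e. If $\pi$ is concentrated on $\Gamma_\xi$, then
$\xi\cdot\bb_\pi\ge c\sigma_\pi\ge c|\bb_\pi|$. It follows that $b_\pi$, and
then also the density of $\sigma_\pi$, vanishes a.e.\ in $A$.

The probability measures $\int\ga_*(dt)\,d\pi$ on $Y$, for such $\pi$, are
therefore all singular with respect to $H_*(\Ln|_A)$. They form a convex
weak$^*$ compact set. In this situation Rainwater's
lemma~\cite[Lemma~9.4.3]{RudB} says that $H_*(\Ln|_A)$ is concentrated on a
single Borel set which is null for all of them. So there is a Borel set
$A'\subset A$ with $|A'|=|A|$ and
\begin{equation}\label{eq-null}
 \ga^{-1}(H(A'))\text{ is a null set for every }\ga\in\Gamma_\xi.
\end{equation}

By Lemma~\ref{lem-chain}, the function which equals $c\rho$ on $A'$ and $1$
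elsewhere is not a $p$-weak upper gradient of $\ell_\xi$. Hence there is a
curve $\alpha$ in $E$, of finite $\rho$-length, such that
$\xi\cdot\alpha'>c\rho(\alpha)$ on a subset of $\alpha^{-1}(A')$ of positive
measure. Reparameterize $\alpha$ by $\rho$-length. Then
$d_\rho(\alpha(t),\alpha(t'))\le|t-t'|$, and $\xi\cdot\alpha'>c$ on a subset of
$\alpha^{-1}(A')$ of positive measure. By Egorov's theorem, this subset
contains a compact set $J$ of positive measure and small diameter such that
\[
 \xi\cdot(\alpha(t')-\alpha(t))\ge c(t'-t)\quad\text{for all }t<t'\text{ in }J.
\]
After a translation, $J\subset[0,1]$. The components of $H\circ\alpha|_J$ are
$1$-Lipschitz, by \eqref{eq-U} and since $\rho\ge1$. Extend this map affinely
to the bounded components of $\R\setminus J$, and with velocity
$(\xi,0,0,\ldots)$ to the rest of $[0,1]$. The result belongs to $\Gamma_\xi$
and contradicts~\eqref{eq-null}.

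\medskip
\emph{Step 2. Integration by parts.}
Fix $\pi$ and let $\chi_k=(1-k\dist(\,\cdot\,,H(S)))_+$ on $Y$. Let
$\phi\in C_0^\infty(\R^n)$, and let $\beta:\R\to[-1,1]$ be $L$-Lipschitz. For
$\ga\in\Gamma$ and $i\ge1$,
\begin{multline*}
 \biggl|\int_0^1\chi_k(\ga)\beta(\ga_i)\nabla\phi(\ga_0)\cdot\ga_0'\,dt\biggr|\\
 \le|\phi(\ga_0(0))|+|\phi(\ga_0(1))|+(2k+L)\int_0^1|\phi(\ga_0)|\,dt.
\end{multline*}
On $I_\ga$ we have $\chi_k(\ga)=1$ and $\ga_i=u_i(\ga_0)$. Move the integral
over $[0,1]\setminus I_\ga$ to the right-hand side and integrate with respect
to $\pi$. This gives
\begin{equation}\label{eq-parts}
 \biggl|\int\beta(u_i)\nabla\phi\cdot d\bb_\pi\biggr|
 \le\int|\nabla\phi|\,d\tau_k+(1+L)\int|\phi|\,d\lambda_k,
\end{equation}
where $\tau_k$ and $\lambda_k$ are finite measures depending only on $\pi$
and $k$, with
\[
 \tau_k(A)=\int_\Gamma\int_{\ga_0^{-1}(A)\setminus I_\ga}\chi_k(\ga)\,dt\,d\pi.
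\]
Since $H(S)$ is closed, $\tau_k$ decreases to zero as $k\to\infty$.

\medskip
\emph{Step 3. Blow-up.}
Almost every $x\in S$ is a density point of $S$ for which there are $n$
measures $\pi$, among the countably many defining $T$, with the following
properties. The vectors $b_\pi(x)$ form a basis of $\R^n$, and
$|\bb_\pi-b_\pi(x)\Ln|(B(x,r))=o(r^n)$. The densities of all $\lambda_k$ at
$x$ are finite, and those of $\tau_k$ tend to zero as $k\to\infty$.

Fix such an $x$. For $0<r\le1/m$, let $t$ be a median of $u_i$ on $B(x,r)$,
and put
\[
 \beta(s)=\frac{1}{2\arctan1}\arctan\frac{s-t}{mr}
 \quad\text{and}\quad F(z)=\beta(u_i(x+rz)).
\]
Let $\psi\in C_0^\infty(B_0)$ with $|\nabla\psi|\le1$. Apply
\eqref{eq-parts} with $L=1/(mr)$ and $\phi(y)=\psi((y-x)/r)$ to obtain
\[
 \biggl|\int_{B_0}F\,b_\pi(x)\cdot\nabla\psi\,dz\biggr|
 \le\frac1{r^n}\Bigl(|\bb_\pi-b_\pi(x)\Ln|+\tau_k+\frac2m\lambda_k\Bigr)(B(x,r)).
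\]
If first $k$ and then $m$ is chosen large, the right-hand side is as small as
we wish, for all $r\le1/m$ and all $i$. By Lemma~\ref{lem-const}, so is
$\int_{B_0}|F|\,dz$. Since $|\beta(s)|>\frac12$ when $|s-t|>mr$, and $S$ has
density one at $x$, we conclude that $x\in K_m$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conn}]
Almost all of $E_0$ is covered by countably many sets $K$ as in
Lemma~\ref{lem-osc}, and $\rho$ is bounded on each of them. Fix one, let
$K_m^*$ be the set of density points of $K_m$ and put
$K^*=\bigcup_mK_m^*$.

A \emph{gap} consists of an integer $m$ and two distinct points
$a,b\in K_m^*$ such that its \emph{size} $s=m|a-b|$ is less than $\frac19$.
A \emph{chain} is a finite sequence of points in $K^*$ in which consecutive
points are joined either by a curve in $E$ or by a gap. Its \emph{cost} is the
total $\rho$-length of its curves plus $18$ times the total size of its gaps.

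We claim that the endpoints $a,b\in K_m^*$ of a gap of size $s$ can be joined
by a chain of cost less than $9s$. For $y\in K^*$, let $u(y)$ be the infimum
of the costs of chains from $a$ to $y$, truncated at $1$. Then $u(a)=0$, $u$
satisfies \eqref{eq-U} on $K^*$, and its restriction to each $K_l^*$ is
locally Lipschitz. In particular, $u$ is measurable and belongs to $\U$.

Let $r_j=2^{-j}|a-b|$, $j\ge0$, and let $t_j$ and $t_j'$ be the numbers
provided by \eqref{eq-osc} for $B(a,r_j)$ and $B(b,r_j)$. The sets in
\eqref{eq-osc} for two consecutive concentric balls intersect, and so do those
for $B(a,r_0)$ and $B(b,r_0)$. Hence
\[
 |t_j-t_{j+1}|\le\tfrac32mr_j,\quad |t'_j-t'_{j+1}|\le\tfrac32mr_j
 \quad\text{and}\quad|t_0-t_0'|\le2mr_0.
\]
As $K_m^*$ has density one at $a$ and $b$, and $u|_{K_m^*}$ is continuous, we
have $t_j\to u(a)$ and $t_j'\to u(b)$. Thus $u(b)\le8s<1$, which proves
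the claim.

Now assign to a gap of size $s$ a parameter interval of length $18s$. Replace
the gap by a chain as in the claim. Parameterize its curves by $\rho$-length,
assign intervals to its gaps by the same rule as before, and spend the
remaining time at the endpoint. Repeat this in every new gap. The total
length of the gap intervals is at least halved at each stage.

Filling the gaps of stage $k$ affinely gives $1$-Lipschitz maps, which converge
uniformly as $k\to\infty$ to a curve $\ga:[0,18s]\to\R^n$ from $a$ to $b$.
The times which lie in a gap interval at every stage form a null set. At
such a time $\ga(t)$ is a limit of endpoints of gaps, and so belongs to the
compact set $K\subset E$. At all other times $\ga(t)\in E$ by construction.
Thus $\ga$ is a curve in $E$ of $\rho$-length at most $18s$.

We have shown that $d_\rho(a,b)\le18m|a-b|$ for $a,b\in K_m^*$ with
$|a-b|<1/(9m)$. It remains to cover almost all of $K_m^*$ by countably many
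compact subsets of small diameter.
\end{proof}

\section{Capacity densities}
\label{sect-cap}

Let $\mathcal A$ be the set of all $\phi\in C_0^\infty(B(0,2))$ with $\phi=1$
on $B_0$. For a $k$-dimensional subspace $T\subset\R^n$, put
\begin{equation}\label{eq-theta}
 c_k=\inf_{\phi\in\mathcal A}\int|P_T\nabla\phi|^p\,dz
 \quad\text{and}\quad\theta_k=\frac{c_k}{c_n}.
\end{equation}
This does not depend on the choice of $T$, and
$\capp_p^{\R^n}(B(x,r),B(x,2r))=c_nr^{n-p}$. H\"older's inequality on lines
gives $c_1>0$. The average of $|P_{T'}\xi|^p$ over the hyperplanes $T'$ of $T$
is a constant less than one times $|P_T\xi|^p$. Hence
$0=\theta_0<\theta_1<\dots<\theta_n=1$.

\begin{lem}\label{lem-upper}
For a.e.\ $x\in E$, we have
$\limsup_{r\to0}\Theta_E(x,r)\le\theta_k$, where $k$ is the codimension of the
kernel of $\|\cdot\|_x$.
\end{lem}

\begin{proof}
Let $x$ be a point of approximate continuity of $y\mapsto\|\cdot\|_y$, and
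let $T$ be the orthogonal complement of the kernel of $\|\cdot\|_x$. Then
$\|\xi\|_x\le|P_T\xi|$. Testing the capacity with $\phi((\,\cdot-x)/r)$,
$\phi\in\mathcal A$, and using Lemma~\ref{lem-chain} yields
\[
 \limsup_{r\to0}c_n\Theta_E(x,r)\le\int\|\nabla\phi(z)\|_x^p\,dz
 \le\int|P_T\nabla\phi|^p\,dz.\qedhere
\]
\end{proof}

\begin{lem}\label{lem-lower}
Let $p>1$ and $(f_i,b_i)\in L^q(E;\R\times\R^n)$, $i=1,2,\ldots$\,. Assume
that for every $u\in\Np(E)$ there is a measurable vector field $v$ with
$|v|\le g_u$ such that
\begin{equation}\label{eq-dual}
 \int_E(u\,b_i\cdot\nabla\phi+\phi\,b_i\cdot v+\phi uf_i)\,dy=0
 \quad\text{for all $i$ and all }\phi\in C_0^\infty(\R^n).
\end{equation}
Then $\liminf_{r\to0}\Theta_E(x,r)\ge\theta_{\dim T(x)}$ for a.e.\ $x\in E$,
where $T(x)=\operatorname{span}\{b_i(x)\}$.
\end{lem}

\begin{proof}
Extend all functions by zero. Let $x$ be a density point of $E$ and an
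$L^q$-Lebesgue point of every $f_i$ and $b_i$, and put $T=T(x)$ and
$k=\dim T$. Choose $r_j\to0$ realizing the lower limit. Choose admissible
functions $0\le u_j\le1$ with
$r_j^{p-n}\int_Eg_{u_j}^p\,dy\le c_n\Theta_E(x,r_j)+1/j$, and corresponding
vector fields $v_j$. Along a subsequence, $u_j(x+r_jz)$ and
$r_jv_j(x+r_jz)$ converge weakly in $L^p(\R^n)$ to some $w$ and $V$. Then
$w=1$ a.e.\ in $B_0$, $w=0$ a.e.\ outside $B(0,2)$ and
\[
 \int|V|^p\,dz\le c_n\liminf_{r\to0}\Theta_E(x,r).
\]
Rescaling \eqref{eq-dual} and passing to the limit gives
$\int b_i(x)\cdot(w\nabla\psi+\psi V)\,dz=0$ for all
$\psi\in C_0^\infty(\R^n)$. Thus $P_T\nabla w=P_TV$ as distributions.

Take $\chi\in C_0^\infty(B(0,2))$ with $\chi=1$ near $\overline{B}_0$. For
$\lambda>1$, all sufficiently fine mollifications of
$w_\lambda(z)=\chi(z)w(z/\lambda)+(1-\chi(z))w(\lambda z)$ belong to
$\mathcal A$. Moreover, $P_T\nabla w_\lambda\to P_TV$ in $L^p$ as
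$\lambda\to1$. Hence $c_k\le\int|V|^p\,dz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(b) $\Rightarrow$ (a) is trivial, and (a) $\Rightarrow$ (c) is
Proposition~\ref{prop-nec}.

(c) $\Rightarrow$ (b) Combine Corollary~\ref{cor-conn} with
Lemma~\ref{lem-chain}.

Now let $p>1$. Then (d) $\Rightarrow$ (e) is trivial, while
(e) $\Rightarrow$ (c) follows from Lemma~\ref{lem-upper}.

(b) $\Rightarrow$ (d) Since $\Np(E)$ is complete,
$\mathcal G=\{(u,\nabla u):u\in\Np(E)\}$ is a closed subspace of
$L^p(E;\R\times\R^n)$. Let $T$ be the span of the second components of the
pairs $(f,b)\in L^q$ which annihilate $\mathcal G$. If $v\in L^p(E;\R^n)$ is
a.e.\ orthogonal to $T$, then $(0,v)\in\mathcal G$ by the Hahn--Banach
theorem, and so $v=0$. Hence $T(x)=\R^n$ a.e.\ in $E$. Applying these pairs to
$(\phi u,\nabla(\phi u))$ gives \eqref{eq-dual} with $v=\nabla u$. Now (d)
follows from Lemmas~\ref{lem-upper} and~\ref{lem-lower}.
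\end{proof}

\begin{example}\label{ex-cheese}
Let $n\ge2$, $\eps_k=1/(10k^2)$ and
\[
 E=[0,1]^n\setminus\bigcup_{k=1}^\infty\ \bigcup_{z\in2^{-k}\mathbf Z^n}
 B(z,2^{-k}\eps_k).
\]
Then $E$ is compact and $|E|\ge1-\sum_k(4\eps_k)^n>0$. If $0\ne\xi\in\Q^n$,
then the balls of generation $k$ which meet the cube project onto a subset of
$\xi^\perp$ of measure $O(\eps_k^{n-1})$. By the Borel--Cantelli lemma, almost
every line parallel to $\xi$ meets $E$ in finitely many segments and points.
Thus $\|\xi\|_x=|\xi|$ a.e., and Theorem~\ref{thm-main}\,(c) holds.

On the other hand, let $\eta\in\Wp(\R^n)$ vanish a.e.\ outside $E$. The
Poincar\'e inequality on cubes of side $2^{-k}$ gives
$\|\eta\|_{L^p}\le C2^{-k}\eps_k^{-n}\|\nabla\eta\|_{L^p}\to0$, so $\eta=0$.
Every quasiopen set of positive measure carries a nonzero Sobolev function
which vanishes outside it. No such set is therefore contained in $E$, even
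up to a null set.
\end{example}

\section{Sobolev spaces on Borel sets}
\label{sect-Borel}

\emph{In this section $\mu$ is a Radon measure on $\R^n$. All integrals are
taken over $E$, and $C^\infty(E)$ consists of the functions which are smooth
in some open neighbourhood of $E$.}

\begin{deff}\label{def-W}
A \emph{field} is a pair $w=(f,b)\in L^1(E;\R\times\R^n)$ such that
\[
 \int(f\phi+b\cdot\nabla\phi)\,d\mu=0\quad\text{for all }\phi\in C_0^\infty(\R^n).
\]
Its support is the smallest closed subset of $\R^n$ outside which it vanishes
a.e. It is a \emph{test field} if $w\in L^q$ and $\spt w$ is a compact subset
of $E$. A function $u\in L^p(E)$ belongs to $\Wp(E)$ if it has a
\emph{weak gradient} $v\in L^p(E;\R^n)$, which means that
\[
 \int(uf+v\cdot b)\,d\mu=0\quad\text{for all test fields }(f,b).
\]
Let $T_E$ be the span of the second components of the test fields. We put
$\nabla_Eu=P_{T_E}v$ and
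$\|u\|^p_{\Wp(E)}=\int(|u|^p+|\nabla_Eu|^p)\,d\mu$.
\end{deff}

If $w=(f,b)$ is a field and $\eta\in C_0^\infty(\R^n)$, then
\[
 \eta\diamond w:=(\eta f+b\cdot\nabla\eta,\ \eta b)
\]
is also a field. Hence two weak gradients $v$ and $v'$ of $u$ satisfy
$(v-v')\cdot b=0$ a.e.\ for every test field. So $\nabla_Eu$ is well defined
and linear in $u$, and it is the weak gradient of least modulus.

The main part of Theorem~\ref{thm-Borel} is the following extension of the
theorem of Meyers--Serrin~\cite{MS}.

\begin{prop}\label{prop-HW}
Let $E$ be a Borel set and let $v$ be a weak gradient of $u\in\Wp(E)$. Then
there are $\phi_j\in C^\infty(E)$ with $\phi_j\to u$ and $\nabla\phi_j\to v$
in $L^p(E)$.
\end{prop}

The next lemma provides the neighbourhoods on which the $\phi_j$ are defined.

\begin{lem}\label{lem-game}
Let $E$ be a bounded Borel set, $u\in L^\infty(E)$, $v\in L^p(E;\R^n)$ and
$\Lambda(f,b)=\int(uf+v\cdot b)\,d\mu$. Assume that $\Lambda w=0$ for all
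fields $w=(f,b)$ with $b\in L^q$ and $\spt w\subset E$. Then for every
$\delta>0$ there is an open set $G\supset E$ such that $\Lambda w<\delta$ for
all fields $w=(f,b)$ with $\|f\|_{L^q}\le1$, $\|b\|_{L^q}\le1$ and
$\spt w\subset G$.
\end{lem}

\begin{proof}
We regard fields as elements of the space $V=L^q(E;\R\times\R^n)$ if $p>1$,
and of $V=L^2(E,(1+|v|)\mu;\R\times\R^n)$ if $p=1$. In both cases $V$ is
separable and reflexive, and $\Lambda$ is continuous on $V$. Let $|\cdot|_*$
be a norm on $V$ which induces the weak topology on bounded sets.

For $k\ge1$, choose $0\le\eta_{k,j}\le1$ in $C_0^\infty(\R^n)$,
$1\le j\le m_k$, whose supports have diameter at most $2^{-k}$ and whose sum
is $1$ near $\overline E$. Let $R_0=1$ and
$R_k=R_{k-1}+\max_j\sup|\nabla\eta_{k,j}|$. For a word $s=j_1\ldots j_k$, put
\[
 \eta_s=\prod_{i=1}^k\eta_{i,j_i}\quad\text{and}\quad
 Q_s=\overline E\cap\bigcap_{i=1}^k\spt\eta_{i,j_i}.
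\]
Let $B_s$ be the set of fields $(f,b)$ supported in $Q_s$ such that
$\|f\|_{L^q}\le R_k$, $\|b\|_{L^q}\le1$ and, if $p=1$, also $|b|\le\eta_s$.
It is convex, closed and bounded in $V$, and hence weakly compact. Every
$w\in B_s$ splits as
\begin{equation}\label{eq-split}
 w=\sum_jw_j,\quad\text{where }w_j=\eta_{k+1,j}\diamond w\in B_{sj}
 \text{ and }\spt w_j\subset\spt w.
\end{equation}
For each $s$ and each integer $l\ge1$, fix a finite cover $\mathcal C(s,l)$ of
$B_s$ by nonempty weakly compact subsets of $|\cdot|_*$-diameter at most $1/l$.

Suppose that the conclusion fails. Then every open set $G\supset E$ contains
the support of some member of the weakly compact set
$C_0=\{w\in B_\varnothing:\Lambda w\ge\delta\}$.

Consider the following game. Before each round we have a word $s$ and a
nonempty weakly compact set $C\subset B_s$, initially the empty word and
$C_0$. Player~I names an integer $l\ge1$. Player~II chooses a set
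$J\subset\{j:Q_{sj}\ne\varnothing\}$ and sets $C_j\in\mathcal C(sj,l)$,
$j\in J$, such that
\[
 C\cap\sum_{j\in J}C_j\ne\varnothing,
\]
where the empty sum is $\{0\}$. If $J=\varnothing$, then II wins. Otherwise I
picks $j\in J$, and the next round starts from $sj$ and $C_j$. In an infinite
play the sets $Q_s$ shrink to a point, the \emph{outcome}, and II wins if it
belongs to $E$.

Player II has finitely many choices at each move. There is at least one:
split any $w\in C$ as in \eqref{eq-split}, and take $J=\{j:w_j\ne0\}$ and
$C_j\ni w_j$. The outcome depends continuously on the play, so this is a game
with countably many moves and a Borel payoff set. By Martin's
theorem~\cite{Mar}, one of the players has a winning strategy. We show that
both cases are impossible.

\medskip
\emph{Case 1. Player I has a winning strategy.}
The plays which follow it form a finitely branching tree. Their outcomes thus
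form a compact set $F$, and $F\cap E=\varnothing$. Choose $w\in C_0$ with
$\spt w\cap F=\varnothing$. Let II answer by splitting $w$ as above, then the
piece $w_j$ picked by I, and so on. Since I wins, the play is infinite. Every
$Q_s$ in it contains the support of a nonzero piece, and so meets $\spt w$.
The outcome therefore lies in $\spt w\cap F$, a contradiction.

\medskip
\emph{Case 2. Player II has a winning strategy.}
By a \emph{position} we mean a finite sequence of complete rounds in which II
follows it. Let $P$ be a position of length $k$ ending with $s$ and $C$. If I
names $l$, the strategy gives $J_l$ and sets $C_{l,j}$, and hence positions
$P(l,j)$, $j\in J_l$. Pick $y_l\in C\cap\sum_jC_{l,j}$, and let $w_P\in C$ be
the weak limit of a subsequence of $(y_l)_l$. Do this for every position.
Since $w_{P(l,j)}\in C_{l,j}$, we have
\[
 \biggl|y_l-\sum_{j\in J_l}w_{P(l,j)}\biggr|_*\le\frac{m_{k+1}}l.
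\]
The sums $\sum_jw_{P(l,j)}$ are bounded in $V$, so a subsequence of them
converges weakly to $w_P$. By Mazur's lemma, $w_P$ is a norm limit of finite
convex combinations of these sums.

Let $w^0\in C_0$ be the field attached to the empty position. Given
$w^k=\sum_{P\in\mathcal P_k}a_Pw_P$, where $\mathcal P_k$ is a finite set of
positions of length $k$, obtain $w^{k+1}$ by replacing each $w_P$ by such a
convex combination. Make the errors so small that $w^k$ converges in $V$ to a
field $w=(f,b)$ with $\Lambda w>0$.

If $p>1$, then $b\in L^q$. For $p=1$, note that by induction the
coefficients $a_P\ge0$ of the positions ending with a given word have sum at
most one. The second component of $w^k$ is thus bounded by
$\sum_{|s|=k}\eta_s=1$, and again $b\in L^q$.

Finally, $w^k$ is supported in the union $F_k$ of the sets $Q_s$ belonging to
the positions in $\mathcal P_k$. These compact sets decrease, so
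$\spt w\subset\bigcap_kF_k$. By K\"onig's lemma, each point of this
intersection is the outcome of a play which follows the strategy, and so lies
in $E$. The assumption gives $\Lambda w=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-HW}]
For every ball $B$, $v$ is a weak gradient of $u$ on $E\cap B$. By a locally
finite smooth partition of unity on $\R^n$, we may thus assume that $E$ is
bounded. Let $\beta_M$ be smooth and bounded, with $0\le\beta_M'\le1$ and
$\beta_M(t)=t$ for $|t|\le M$.

Let $K\subset E$ be compact. By the Hahn--Banach theorem and
Definition~\ref{def-W}, there are $\psi_j\in C_0^\infty(\R^n)$ such that
$\psi_j\to u$ and $\nabla\psi_j\to v$ in $L^p(K)$ and a.e.\ in $K$. Testing
fields supported in $K$ with $\beta_M(\psi_j)$ shows that the pair
$(\beta_M(u),\beta_M'(u)v)$ satisfies the assumption of Lemma~\ref{lem-game}.
These pairs tend to $(u,v)$ in $L^p$ as $M\to\infty$. We may therefore assume
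that $(u,v)$ itself satisfies that assumption.

Let $\delta>0$, take $G$ from Lemma~\ref{lem-game} and exhaust it by compact
sets $S_i\subset\operatorname{int}S_{i+1}$. By the Hahn--Banach theorem again,
there are $\psi_i\in C_0^\infty(\R^n)$ with
\[
 \|\psi_i-u\|_{L^p(E\cap S_i)}+\|\nabla\psi_i-v\|_{L^p(E\cap S_i)}\le2\delta.
\]
If $M\ge\|u\|_{L^\infty}$, then replacing $\psi_i$ by $\beta_M(\psi_i)$
increases the left-hand side by at most the $L^p$ norm of $v$ on
$E\cap S_i\cap\{|\psi_i|>M\}$. By Chebyshev's inequality, this is at most
$\delta$ for some $M$ independent of $i$. We may thus take the $\psi_i$
uniformly bounded, with $3\delta$ in place of $2\delta$. After passing to
convex combinations of tails, we may also assume that $\psi_i\to\tilde u$ in
$L^p(E)$. Then $\|\tilde u-u\|_{L^p(E)}\le3\delta$.

Let $\zeta_j\in C_0^\infty(G)$ form a locally finite partition of unity on $G$.
Along a subsequence, all the limits
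$a_j=\lim_i\int\zeta_j|\nabla\psi_i-v|^p\,d\mu$ exist, and
$\sum_ja_j\le(3\delta)^p$. Put
$\phi=\sum_j\zeta_j\psi_{i(j)}\in C^\infty(G)$. On $E$,
\[
 \nabla\phi-v=\sum_j\zeta_j(\nabla\psi_{i(j)}-v)
   +\sum_j(\psi_{i(j)}-\tilde u)\nabla\zeta_j.
\]
Apply Jensen's inequality to the first sum. If $i(j)$ grows fast enough, we get
$\|\nabla\phi-v\|_{L^p(E)}\le4\delta$ and $\|\phi-u\|_{L^p(E)}\le4\delta$.
\end{proof}

For the other inclusion we need two known results on the asymptotic Lipschitz
constant
$\operatorname{lip}\phi(x)=\lim_{r\to0}\operatorname{Lip}(\phi|_{B(x,r)})$.
Let $X$ be a complete separable metric space with a Radon measure which is
positive and finite on balls. By Eriksson-Bique~\cite[Theorem~1.1]{EB}, for
each $u\in\Np(X)$ there are Lipschitz functions $\phi_j\to u$ in $L^p(X)$ with
$\operatorname{lip}\phi_j\to g_u$ in $L^p(X)$. By
Di Marino--Gigli--Pratelli~\cite[Theorem~1.1]{DGP}, a Lipschitz function on a
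subset of a metric space has a Lipschitz extension with the same
$\operatorname{lip}$ on that subset.

\begin{proof}[Proof of Theorem~\ref{thm-Borel}]
Let $u\in\Np(E)$, and let $(f,b)$ be a nonzero test field with support $K$.
Note that $\mu|_K$ is positive on balls centred in $K$. Mollification shows
that $|\int\phi f\,d\mu|\le\int|b|\operatorname{lip}\phi\,d\mu$ for Lipschitz
$\phi$ on $\R^n$. The two results above, with $X=K$, then give
\[
 \biggl|\int uf\,d\mu\biggr|\le\int g_u|b|\,d\mu.
\]
Since $f$ depends linearly on $b$, the Hahn--Banach theorem provides a weak
gradient $v$ with $|v|\le g_u$. Thus $u\in\Wp(E)$ and $|\nabla_Eu|\le g_u$ a.e.

Conversely, let $u\in\Wp(E)$ and take $\phi_j$ from Proposition~\ref{prop-HW}
with $v=\nabla_Eu$. As $|\nabla\phi_j|$ is an upper gradient of $\phi_j$,
there is $\tilde u\in\Np(E)$ such that $\tilde u=u$ a.e.\ and
$g_{\tilde u}\le|\nabla_Eu|$ a.e. By the first part, equality holds. Moreover,
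\[
 g_{\tilde u-\phi_j}=|\nabla_E(u-\phi_j)|\le|\nabla_Eu-\nabla\phi_j|
 \quad\text{a.e.},
\]
so $\phi_j\to\tilde u$ in both spaces. In particular, $\tilde u$ is weakly
quasicontinuous. If $u\in\Np(E)$, then we can take $\tilde u=u$.

It remains to show that $u\in\Np(E)$ if $u\in\Wp(E)$ is weakly
quasicontinuous. Choose $h_k\to0$ in $\Np(E)$ such that the restrictions of
$u$ and $\tilde u$ to $\{h_k<1\}$ are finite and continuous. By Fuglede's
lemma, a subsequence satisfies $\int_\ga(|h_k|+g_{h_k})\,ds\to0$, and hence
$\sup_\ga|h_k|\to0$, for $p$-almost every curve $\ga$. So for $p$-almost every
$\ga$, the functions $u\circ\ga$ and $\tilde u\circ\ga$ are continuous and
agree a.e., and therefore everywhere. Thus $g_{\tilde u}$ is a $p$-weak upper
gradient of $u$.
\end{proof}

For the rest of the paper $\mu=\Ln$.

\begin{proof}[Proof of Corollary~\ref{cor-density}]
Theorem~\ref{thm-Borel}, applied to linear functions times cutoff functions,
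and Lemma~\ref{lem-chain} show that $\|\xi\|_x=|P_{T_E(x)}\xi|$ for a.e.\ $x$
and all $\xi$. Also, \eqref{eq-dual} holds with $v=\nabla_Eu$ for all test
fields. The result now follows from Lemmas~\ref{lem-upper}
and~\ref{lem-lower}.
\end{proof}

\begin{remark}\label{rmk-quasiopen}
Let $E''\subset E\subset E'$, where $E''$ and $E'$ are Borel and
$C_p^{\R^n}(E'\setminus E'')=0$. The three sets have the same Newtonian
space~\cite[Lemma~5.5]{BBL}, and a weak gradient on a larger set is one on a
smaller set. By Theorem~\ref{thm-Borel}, the three Sobolev spaces coincide and
\[
 g_u=|\nabla_{E''}u|\le|\nabla_Eu|\le|\nabla_{E'}u|=g_u\quad\text{a.e.}
\]
Hence Theorem~\ref{thm-Borel} holds for $E$.

This applies to a quasiopen set $U$. Choose open sets $G_j$, with capacities
tending to zero, such that $U\cup G_j$ is open, and let
$E''=\bigcup_j(U\setminus G_j)$ and $E'=\bigcap_j(U\cup G_j)$. For $p>1$,
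Theorem~7.8 in~\cite{BBL} then shows that our $\Wp(U)$ is the
Kilpel\"ainen--Mal\'y space, with the same norm. Since $C_p^{\R^n}$ is an
outer capacity, weak quasicontinuity on $U$ is the usual quasicontinuity, see
Bj\"orn--Bj\"orn--Mal\'y~\cite[Section~3]{BBM}.
\end{remark}

\begin{example}\label{ex-product}
Let $E=\R^k\times C^{n-k}$, where $C\subset\R$ is a Cantor set of positive
length. Each curve in $E$ lies in a translate of $T=\R^k\times\{0\}$, and
Fubini's theorem gives $\|\xi\|_x=|P_T\xi|$ a.e. For $p>1$, the capacity
density thus tends to $\theta_k$ a.e.\ in $E$. So all values in
Corollary~\ref{cor-density} occur, and the inequality in
Theorem~\ref{thm-main}\,(e) must be strict.
\end{example}

\begin{example}\label{ex-nonBorel}
Split $I=(0,1)\setminus\Q$ into disjoint sets $Z_1$ and $Z_2$, both of outer
measure one, and let
\[
 E=I^3\cup((0,1)\times I\times Z_1)\cup(I\times(0,1)\times Z_2)\subset\R^3.
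\]
This set is measurable, as it has full measure in the unit cube. Along a curve
in $E$ the coordinate $x_3$ is constant, and the curve is parallel to the
$x_i$-axis if $x_3\in Z_i$. So $\max\{|\xi_1|,|\xi_2|\}$ is an upper gradient
of $\ell_\xi$.

Let $g$ be any upper gradient of $\ell_\xi$, extended to a Borel function on
the cube. The set of all $(x_2,x_3)$ such that
$\int_s^tg\,dx_1\ge|\xi_1|(t-s)$ for all rational $0<s<t<1$ is measurable and
contains $I\times Z_1$. It therefore has full measure, and $g\ge|\xi_1|$ a.e.
Similarly $g\ge|\xi_2|$ a.e. Hence $\|\xi\|_x=\max\{|\xi_1|,|\xi_2|\}$, which
violates the parallelogram law. There is thus no linear gradient on $\Np(E)$
whose Euclidean length is $g_u$, and Theorem~\ref{thm-Borel} fails for $E$.
\end{example}

This example leaves room for a gradient measured in a different norm.

\begin{openprob}
Let $E$ be measurable and $u\in\Np(E)$. Is there always a measurable vector
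field $v$ such that $(u\circ\ga)'=v(\ga)\cdot\ga'$ a.e.\ for $p$-almost every
curve $\ga$ in $E$?
\end{openprob}

\end{document}
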